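\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\e}{{\mathbf e}}

\title[On the Adams inequality in Besov and Triebel-Lizorkin spaces]{On the Adams inequality in Besov and Triebel-Lizorkin spaces and on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal exponent $\alpha$ in the inequality
\[ \sup\left\{\int_\Omega \exp\big(\alpha|u|^{\nu'}\big)\,\Big|\,u\in C_c^\infty(\Omega),\ [u]\le 1\right\}<+\infty, \]
where $[\cdot]$ is the seminorm, defined by differences, of a Besov space $B^s_{p,q}(\R^N)$ (with $\nu=q$) or of a Triebel-Lizorkin space $F^s_{p,q}(\R^N)$ (with $\nu=p$), and $sp=N$. The order $s\in(0,N)$ is arbitrary, the optimal exponent is explicit, and the inequality holds at that exponent. We also solve the problem for the critical Sobolev and Sobolev-Slobodeckij spaces on every Carnot group. In all cases the answer is given by the energy that a logarithm carries per unit of scale.
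\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a nonempty bounded open set. A function with $s$ derivatives in $L^p$ can be unbounded when $sp=N$, but it is exponentially integrable. Given a seminorm $[\cdot]$ and a number $\nu>1$, with conjugate $\nu'=\frac{\nu}{\nu-1}$, one therefore studies the inequality
\begin{equation}\label{MT}
\sup\left\{\int_\Omega \exp\big(\alpha|u|^{\nu'}\big)\,\Big|\,u\in C_c^\infty(\Omega),\ [u]\le 1\right\}<+\infty .
\end{equation}
We call $\alpha^*$ the \emph{optimal exponent} if \eqref{MT} holds for $\alpha\le\alpha^*$ and fails for $\alpha>\alpha^*$. Validity at the endpoint is thus part of the definition. For $[u]=\|\nabla u\|_{L^N}$ and $\nu=N$, Trudinger \cite{Tru} proved \eqref{MT} for small $\alpha$, and Moser \cite{Mo} found $\alpha^*$ by symmetrization. That method does not reach higher derivatives. Adams \cite{Ad} replaced it by a sharp estimate for Riesz potentials and treated powers of the Laplacian. His approach was extended to fractional powers by Martinazzi \cite{Ma}, and to the full gradient $\nabla^k u$ by Shafrir and Spector \cite{SS}. For the first order horizontal gradient, $\alpha^*$ was found by Cohn and Lu \cite{CL} on the Heisenberg group, and by Balogh, Manfredi and Tyson \cite{BMT} on Carnot groups.

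In Besov and Triebel-Lizorkin spaces, \eqref{MT} has long been known for small $\alpha$; see \cite{Pe,Str,BW,Tr93}. Much less is known about $\alpha^*$. Parini and Ruf \cite{PR} considered the Gagliardo seminorm of $W^{s,p}$ with $0<s<1$. They wrote it, for radial functions, as a dilation invariant integral, and computed the asymptotic energy of truncated logarithms. This gave an explicit upper bound for $\alpha^*$, extended to $N=1$ in \cite{Iu}. Le and Wei \cite{LW} recently proved that this bound is the optimal exponent, and obtained several variants, by a nonlocal version of Moser's one-dimensional lemma. Apart from the Hilbert case $p=q=2$, which reduces to Bessel potentials, to our knowledge the optimal exponent was not known for difference seminorms of order $s\ge1$, for $q\ne p$, or for Gagliardo seminorms on noncommutative groups. These are the problems studied here.

Let $N\ge1$, $1<p<\infty$ and $s=N/p$, and fix integers $k\ge0$, $m\ge1$ with $k<s<k+m$. We write $\Delta_hv(x)=v(x+h)-v(x)$ and $D_hu=\Delta_h^m\nabla^ku$, and set
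\begin{equation}\label{defB}
[u]_{B}=\left(\int_{\R^N}\frac{\|D_hu\|_{L^p}^q}{|h|^{N+(s-k)q}}\,dh\right)^{1/q},
\end{equation}
\begin{equation}\label{defF}
[u]_F=\|\D u\|_{L^p},\qquad \D u(x)=\left(\int_{\R^N}\frac{|D_hu(x)|^q}{|h|^{N+(s-k)q}}\,dh\right)^{1/q}.
\end{equation}
These are the difference seminorms of $B^s_{p,q}$ and, when $kq<N$, of $F^s_{p,q}$ (see \cite{Tr83,Se}). For $m=1$ and $q=p$, both equal the Gagliardo seminorm of $\nabla^ku$. With $\ell(x)=-\log|x|$ and a unit vector $\e$, let
\[ b=\|D_\e\ell\|_{L^p(\R^N)},\qquad c=\D\ell(\e), \]
and let $\omega_N$ be the volume of the unit ball. Our first result is the following.

\begin{thm}\label{main1}
Let $\Omega\subset\R^N$ be a nonempty bounded open set, and let $p,s,k,m$ be as above.
\begin{enumerate}
\item[(i)] If $1<q<\infty$, the optimal exponent for $[\cdot]_B$ and $\nu=q$ is
\[ \alpha^*_B=N\,(N\omega_N\,b^q)^{\frac1{q-1}}. \]
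\item[(ii)] If $1\le q<\infty$ and $kq<N$, the optimal exponent for $[\cdot]_F$ and $\nu=p$ is
\[ \alpha^*_F=N\,(N\omega_N\,c^p)^{\frac1{p-1}}. \]
\item[(iii)] If $q=1$, then $\|u\|_{L^\infty}\le (N\omega_N\,b)^{-1}[u]_B$ for all $u\in C_c^\infty(\Omega)$, and the constant is sharp.
\end{enumerate}
\end{thm}

The case $k=0$, $m=1$, $q=p$ is the theorem of \cite{LW}. As an example of a new case, for the Gagliardo seminorm of $W^{s,p}$ with $1<s<2$ we obtain
\begin{equation}\label{example}
\alpha^*=N\left(N\omega_N\,\pi^{N/2}\,\frac{\Gamma\big(p-\frac N2\big)\,\Gamma\big(\frac{N-p}2\big)^2}{\Gamma(N-p)\,\Gamma\big(\frac p2\big)^2}\right)^{\frac1{p-1}} .
\end{equation}

Now let $\G$ be a Carnot group of homogeneous dimension $Q$, with horizontal gradient $\nabla$, gauge $|\cdot|$, unit sphere $\Sigma$ and polar measure $\sigma$ (see Section \ref{prel}). For $0<s<Q$ and $p=Q/s$, put $\D u=|\nabla^su|$ if $s$ is an integer, and otherwise
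\begin{equation}\label{defG}
\D u(x)=\left(\int_\G\frac{|\nabla^ku(x)-\nabla^ku(y)|^p}{|x^{-1}y|^{Q+(s-k)p}}\,dy\right)^{1/p},\qquad k=\lfloor s\rfloor .
\end{equation}
By a \emph{logarithm} we mean a function $L\in C^\infty(\G\setminus\{0\})$ with $L(\lambda x)=L(x)-\log\lambda$ for all $\lambda>0$. We define
\begin{equation}\label{gamma}
\gamma=\inf\left\{\int_\Sigma(\D L)^p\,d\sigma\,\Big|\,L\text{ is a logarithm}\right\}.
\end{equation}

\begin{thm}\label{main2}
Let $\Omega\subset\G$ be a nonempty bounded open set, $0<s<Q$ and $sp=Q$. Then $0<\gamma<\infty$, and the optimal exponent for $[u]=\|\D u\|_{L^p(\G)}$ and $\nu=p$ is $Q\gamma^{\frac1{p-1}}$. If $\G$ is a Heisenberg group with the Kor\'anyi gauge and $0<s<1$, then
\begin{equation}\label{heis}
\gamma=\int_\Sigma\int_\G\frac{\big|\log|y|\big|^p}{|\xi^{-1}y|^{2Q}}\,dy\,d\sigma(\xi).
\end{equation}
\end{thm}

The case $s=1$ is due to \cite{BMT}, and the case of integer $s$ in $\R^N$ is due to \cite{SS}.

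Our starting point is the idea of \cite{PR}. A critical seminorm is invariant under translations of the variable $\log|x|$, so a logarithm truncated at height $T$ has energy asymptotic to $T$ times an integral over a single scale. This bounds $\alpha^*$ from above. We observe that the same integral also bounds $\alpha^*$ from below, because \emph{any} test function $u$, integrated over all its dilations, becomes $u(0)$ times a logarithm. In $\R^N$ this yields the sharp pointwise estimate
\begin{equation}\label{point}
|u(x)|\le\frac1{N\omega_N\,c}\int_{\R^N}\frac{\D u(y)}{|x-y|^{N-s}}\,dy,
\end{equation}
to which the method of Adams applies. The analogue of \eqref{point} for $|\nabla^ku|$ is the main tool of \cite{SS}, and sharp representation formulas of order one underlie \cite{CL,BMT}. Fractional estimates of the same form, without the sharp constant, appear in \cite{HMP}.

Section \ref{prel} collects the notation and some lemmas. In Section \ref{valid} we prove \eqref{MT} at the optimal exponent. The constants are evaluated in Section \ref{energy}, and larger exponents are ruled out in Section \ref{upper}. Section \ref{final} contains some comments and open questions.

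\section{Notation and preliminary results}\label{prel}

Functions are real valued, tensors carry the Euclidean norm, and $u^*$ is the decreasing rearrangement of $|u|$. The positive constants $C$ and $\varepsilon$ may change from line to line. They do not depend on $u$, unless we write $C_u$.

\subsection{Carnot groups}

We refer to \cite{FS}. A Carnot group $\G$ has an identity $0$ and dilations $x\mapsto\lambda x$, which are automorphisms. Its Haar measure $dx$ is bi-invariant and homogeneous of degree $Q$. The horizontal gradient $\nabla$ is left invariant and homogeneous of degree one, and $\nabla^k$ is its $k$-th iterate. A gauge is a continuous function, positive away from $0$, with $|\lambda x|=\lambda|x|$ and $|x^{-1}|=|x|$. We set $B_R=\{|x|<R\}$ and $\Sigma=\{|x|=1\}$. One has
\[ |xy|\le C(|x|+|y|),\qquad |v(xh)-v(x)|\le C|h|\sup|\nabla v|, \]
and $dx=\lambda^{Q-1}d\lambda\,d\sigma(\xi)$ for $x=\lambda\xi$, $\xi\in\Sigma$. Euclidean space is the case $Q=N$, $\sigma(\Sigma)=N\omega_N$.

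\subsection{The seminorms}

We treat three settings together:
\begin{enumerate}
\item[(A)] $\G=\R^N$ and $\D$ is given by \eqref{defF}, with $kq<N$;
\item[(B)] $\D$ is given by \eqref{defG}; here $m=1$, $q=p$ and $D_hu(x)=\nabla^ku(xh)-\nabla^ku(x)$;
\item[(C)] $s$ is an integer and $\D u=|\nabla^su|$.
\end{enumerate}
In each of them $u\mapsto\D u(x)$ is a seminorm which vanishes on constants and obeys Minkowski's integral inequality. It commutes with left translations. Writing $u_\tau(x)=u(e^\tau x)$, we have $\D u_\tau(x)=e^{s\tau}\D u(e^\tau x)$. Since $sp=Q$, polar coordinates give
\begin{equation}\label{polarF}
\|\D u\|_{L^p}^p=\int_\R\int_\Sigma\big(\D u_{-t}(\xi)\big)^p\,d\sigma(\xi)\,dt .
\end{equation}
In $\R^N$ we also have $\|D_\xi u_{-t}\|_{L^p}=e^{(s-k)t}\|D_{e^{-t}\xi}u\|_{L^p}$, so that
\begin{equation}\label{polarB}
[u]_B^q=\int_\R\int_\Sigma\|D_\xi u_{-t}\|_{L^p}^q\,d\sigma(\xi)\,dt .
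\end{equation}
In particular, all our seminorms are dilation invariant.

\begin{lem}\label{tail}
There is $R>1$ with the following property. If $u\in C_c^\infty(B_1)$, then $\D u\in L^p\cap L^\infty$ and
\begin{equation}\label{tailest}
\D u(x)\le C|x|^{-s-\varepsilon}\,\|\D u\|_{L^p(\G\setminus B_R)}\qquad\text{for }|x|\ge R .
\end{equation}
Moreover, for $u\in C_c^\infty(\G)$, $\xi\in\Sigma$ and $\tau\in\R$,
\begin{equation}\label{decay}
\D u_\tau(\xi)\le C_ue^{-\varepsilon|\tau|},\qquad\text{and in }\R^N\text{ also}\qquad\|D_\xi u_\tau\|_{L^p}\le C_ue^{-\varepsilon|\tau|}.
\end{equation}
\end{lem}

\begin{proof}
We take $R$ so large that $|y^{-1}x|$ is comparable to $|x|$ for $|x|\ge R$ and $|y|\le1$. In setting (C) the first assertion is trivial. In (A) and (B), $\D u$ is bounded because $|D_hu|\le C_u\min(1,|h|^m)$. For $|x|\ge R$, the function $h\mapsto D_hu(x)$ is a combination, with fixed nonzero coefficients, of the functions $h\mapsto\nabla^ku(xh^j)$, $1\le j\le m$. If $R$ is large, these have disjoint supports, on which $|h|$ is comparable to $|x|$. Hence $\D u(x)$ is bounded above and below by constant multiples of
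\[ |x|^{-s-\varepsilon}\|\nabla^ku\|_{L^q},\qquad\varepsilon=Q/q-k>0 . \]
It follows that $\|\D u\|_{L^p(\G\setminus B_R)}$ is comparable to $\|\nabla^ku\|_{L^q}$, which gives \eqref{tailest}.

After a dilation we get $\D u(x)\le C_u(1+|x|)^{-s-\varepsilon}$ for every test function, and this is the first bound in \eqref{decay}. The second follows from $\|D_hu\|_{L^p}\le C_u\min(1,|h|^m)$ and $0<s-k<m$.
\end{proof}

\subsection{Logarithms}

For $u\in C_c^\infty(\G)$ and $x\ne0$ we introduce the Frullani-type integral
\[ L_u(x)=\int_\R\big(u_\tau(x)-u(0)\mathbf 1_{\{\tau<0\}}\big)\,d\tau . \]
On compact subsets of $\G\setminus\{0\}$, the integrand vanishes for large $\tau$, and it is $O(e^\tau)$ with all its derivatives as $\tau\to-\infty$. So $L_u$ is smooth there, and a shift of $\tau$ shows that
\[ L_u(\lambda x)=L_u(x)-u(0)\log\lambda . \]
Thus $L_u/u(0)$ is a logarithm whenever $u(0)\ne0$. Derivatives and differences annihilate constants, so
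\begin{equation}\label{frullani}
\nabla^iL_u=\int_\R\nabla^iu_\tau\,d\tau\quad(i\ge1),\qquad D_hL_u(x)=\int_\R D_hu_\tau(x)\,d\tau,
\end{equation}
the latter provided that none of the points $x,xh,\dots,xh^m$ is $0$. By Minkowski's inequality,
\begin{equation}\label{mink}
\D L_u(\xi)\le\int_\R\D u_\tau(\xi)\,d\tau=\int_0^\infty\lambda^{s-1}\D u(\lambda\xi)\,d\lambda\qquad(\xi\in\Sigma).
\end{equation}

Every logarithm $L$ arises in this way. Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Since $L+\log|x|$ is bounded, $\theta=\chi(L)$ is a test function equal to $1$ near $0$. Moreover
\begin{equation}\label{theta}
\theta_\tau=\chi(L-\tau),\qquad L_\theta=L+\text{const}.
\end{equation}
By \eqref{decay} and \eqref{frullani}, $\D L$ is therefore bounded on $\Sigma$, and $b$ and $c$ are finite. They are also positive, since $D_\e\ell(x)$ is unbounded near $x=0$ and $D_h\ell(\e)$ is unbounded near $h=-\e$. We define $\gamma$ by \eqref{gamma} in all three settings.

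\begin{lem}\label{positive}
One has $0<\gamma<\infty$. In setting (A), $\gamma=N\omega_Nc^p$, and every logarithm satisfies
\begin{equation}\label{radial}
\int_\Sigma\D L\,d\sigma\ge N\omega_N\,c .
\end{equation}
\end{lem}

\begin{proof}
In (A), $\D$ commutes with the orthogonal group. The average of $L\circ O$ over $O\in O(N)$ is a radial logarithm, so it equals $\ell$ up to a constant. Minkowski's inequality gives \eqref{radial}, and H\"older's inequality gives $\gamma=N\omega_Nc^p$.

In (B) and (C), suppose that $\int_\Sigma(\D L_j)^p\,d\sigma\to0$. By homogeneity, $\D L_j\to0$ in $L^p_{loc}(\G\setminus\{0\})$. Fix $x_0\ne0$ and a connected open set $U\Subset\G\setminus\{0\}$ containing $x_0$ and $2x_0$. Call a sequence $v_j$ \emph{flat} if $v_j-a_j\to0$ in $L^1_{loc}(U)$ for some constants $a_j$. By the definition of $\D$, the sequence $\nabla^{\lfloor s\rfloor}L_j$ is flat.

Assume that $\nabla^iL_j$ is flat for some $i\ge1$. The identity $\nabla^iL_j(2x)=2^{-i}\nabla^iL_j(x)$, used near $x_0$, forces $a_j\to0$. The Poincar\'e inequality on small balls \cite{Je} and the connectedness of $U$ then show that $\nabla^{i-1}L_j$ is flat. By induction $L_j$ is flat, which contradicts $L_j(x)-L_j(2x)=\log2$.
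\end{proof}

\subsection{Two classical lemmas}

The first is O'Neil's inequality \cite{ON}. We recall its proof, since the group need not be commutative.

\begin{lem}\label{oneil}
Let $K,f\ge0$ be measurable and $w(x)=\int_\G K(y)f(xy)\,dy$. Then for all $t>0$
\[ w^*(t)\le\frac1t\int_0^tK^*\int_0^tf^*+\int_t^\infty K^*f^* . \]
\end{lem}

\begin{proof}
It suffices to bound the mean of $w$ over a set of measure $t$. By the layer cake formula we may assume that $K$ and $f$ are indicators of sets of measures $a$ and $a'$. Then $w\le\min(a,a')$ and $\int w=aa'$. So the mean is at most $\min(a,a',aa'/t)$, which is the value of the right-hand side.
\end{proof}

The second is a special case of \cite[Lemma 1]{Ad}.

\begin{lem}\label{adams}
Let $1<\nu<\infty$ and $A,\varepsilon>0$. For $\phi\ge0$ with $\|\phi\|_{L^\nu(\R)}\le1$, set
\[ H(\tau)=A\int_{-1}^0\phi+\int_0^\tau\phi+A\int_\tau^\infty e^{\varepsilon(\tau-\rho)}\phi(\rho)\,d\rho . \]
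Then $\int_0^\infty\exp\big(H(\tau)^{\nu'}-\tau\big)\,d\tau$ is bounded by a constant depending only on $\nu$, $A$ and $\varepsilon$.
\end{lem}

\section{Validity of the inequality at the optimal exponent}\label{valid}

We begin with the pointwise estimate.

\begin{prop}\label{kernel}
There is a nonnegative $\kappa\in L^{p'}(\Sigma)$ with $\|\kappa\|_{L^{p'}}=\gamma^{-1/p}$ such that the kernel $K(\lambda\xi)=\lambda^{s-Q}\kappa(\xi)$ satisfies
\[ |u(x)|\le\int_\G K(y)\,\D u(xy)\,dy\qquad\text{for all }u\in C_c^\infty(\G),\ x\in\G . \]
In setting (A) one can take $\kappa=(N\omega_Nc)^{-1}$, which gives \eqref{point}.
\end{prop}

\begin{proof}
Consider the set of all $F\in L^p(\Sigma)$ such that $F\ge\D L$ a.e.\ for some logarithm $L$. It is convex, because the logarithms form a convex set and $\D$ is sublinear. It does not meet the open ball of radius $\gamma^{1/p}$ centred at $0$. By the Hahn-Banach theorem, there is $g\in L^{p'}(\Sigma)$ of norm one with $\int gF\,d\sigma\ge\gamma^{1/p}$ on this set. Then $\kappa=\gamma^{-1/p}|g|$ satisfies
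\[ \int_\Sigma\kappa\,\D L\,d\sigma\ge1\qquad\text{for every logarithm }L . \]
In (A), the constant $(N\omega_Nc)^{-1}$ has this property and the required norm, by Lemma \ref{positive}.

If $u(0)\ne0$, we take $L=L_u/u(0)$ and use \eqref{mink} to find
\[ |u(0)|\le\int_\Sigma\kappa(\xi)\int_0^\infty\lambda^{s-1}\D u(\lambda\xi)\,d\lambda\,d\sigma(\xi)=\int_\G K\,\D u . \]
This is trivially true if $u(0)=0$. Left translation gives the claim at every point.
\end{proof}

\begin{prop}\label{validF}
In settings (A), (B) and (C), inequality \eqref{MT} holds for $[u]=\|\D u\|_{L^p}$, $\nu=p$ and $\alpha=\alpha^*:=Q\gamma^{\frac1{p-1}}$.
\end{prop}

\begin{proof}
After a dilation, $\Omega\subset B_1$. Let $\|\D u\|_{L^p}\le1$. With $R$ as in Lemma \ref{tail}, we put $f=\mathbf 1_{B_R}\D u$, $M=\|\D u\|_{L^p(\G\setminus B_R)}$ and $V=|B_R|$. If $x\in B_1$ and $|xy|\ge R$, then $|y|$ is comparable to $|xy|$. By \eqref{tailest}, such $y$ contribute at most
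\[ CM\int_{|y|\ge1/C}K(y)|y|^{-s-\varepsilon}\,dy\le CM \]
to the integral in Proposition \ref{kernel}. Hence $|u(x)|\le\int K(y)f(xy)\,dy+CM$ on $\G$.

Since $Q/(Q-s)=p'$, polar coordinates give
\[ |\{K>z\}|=\frac{z^{-p'}}Q\int_\Sigma\kappa^{p'}d\sigma=\frac{z^{-p'}}{\alpha^*}. \]
Thus $K^*(t)=(\alpha^*t)^{-1/p'}$, and Lemma \ref{oneil} yields, for $0<t<V$,
\[ (\alpha^*)^{1/p'}u^*(t)\le CM+\int_t^V\eta^{-1/p'}f^*(\eta)\,d\eta+p\,t^{-1/p'}\int_0^tf^*(\eta)\,d\eta . \]
Define $\phi(\rho)=(Ve^{-\rho})^{1/p}f^*(Ve^{-\rho})$ for $\rho>0$, $\phi=M$ on $(-1,0)$, and $\phi=0$ elsewhere. Then $\|\phi\|_{L^p}=\|\D u\|_{L^p}\le1$, and the last estimate becomes
\[ (\alpha^*)^{1/p'}u^*(Ve^{-\tau})\le C\int_{-1}^0\phi+\int_0^\tau\phi+p\int_\tau^\infty e^{(\tau-\rho)/p'}\phi(\rho)\,d\rho . \]
By Lemma \ref{adams},
\[ \int_\Omega\exp\big(\alpha^*|u|^{p'}\big)\le V\int_0^\infty\exp\big(\alpha^*u^*(Ve^{-\tau})^{p'}-\tau\big)\,d\tau\le C . \qedhere \]
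\end{proof}

A Besov seminorm with $q\ne p$ is not the $L^p$ norm of a density. In this case we split $u$ according to the size of the increment $h$.

\begin{prop}\label{validB}
If $1<q<\infty$, inequality \eqref{MT} holds for $[\cdot]_B$, $\nu=q$ and $\alpha=\alpha^*_B$. If $q=1$, then $\|u\|_{L^\infty}\le(N\omega_Nb)^{-1}[u]_B$.
\end{prop}

\begin{proof}
For $\xi\in\Sigma$ let $G_\xi=b^{1-p}|D_\xi\ell|^{p-2}D_\xi\ell$, with the value $0$ where $D_\xi\ell=0$. Then $\|G_\xi\|_{L^{p'}}=1$. Consider the linear functional
\[ \Phi(v)=\frac1{N\omega_N}\int_\Sigma\int_{\R^N}G_\xi(y)\cdot D_\xi v(y)\,dy\,d\sigma(\xi). \]
We have $\Phi(\ell)=b$. Since $\ell$ is radial, $\Phi(v\circ O)=\Phi(v)$ for all $O\in O(N)$. Let $u\in C_c^\infty(\R^N)$, and let $\bar u$ be its average over $O(N)$. Then $L_{\bar u}=u(0)\ell+\text{const}$, so by \eqref{decay} and \eqref{frullani}
\[ \int_\R\Phi(u_{-t})\,dt=\int_\R\Phi(\bar u_{-t})\,dt=\Phi(L_{\bar u})=b\,u(0). \]
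Applying this to the translates of $u$, we get $b\,u=\int_\R w_t\,dt$, where
\[ w_t(x)=\frac1{N\omega_N}\int_\Sigma\int_{\R^N}G_\xi(y)\cdot D_\xi u_{-t}(e^tx+y)\,dy\,d\sigma(\xi). \]

Set $a(t)=(N\omega_N)^{-1}\int_\Sigma\|D_\xi u_{-t}\|_{L^p}\,d\sigma(\xi)$. H\"older's inequality and \eqref{polarB} give
\begin{equation}\label{sup}
\|w_t\|_{L^\infty}\le a(t),\qquad N\omega_N\int_\R a^q\le[u]_B^q .
\end{equation}
This proves the statement for $q=1$.

Now let $q>1$ and $[u]_B\le1$. For $|y|\ge2m$ we have $|G_\xi(y)|\le C|y|^{-(k+m)(p-1)}$, and $(k+m)p>N$. Hence $G_\xi\in L^\beta$ for some $\beta\in(1,p')$, with a norm independent of $\xi$. Define $\mu<\infty$ by $1/\mu=1/\beta-1/p'$. Young's convolution inequality gives
\[ \|w_t\|_{L^\mu}\le Ce^{-Nt/\mu}a(t). \]
We use this bound for $t>\tau/N$, and \eqref{sup} for $t<\tau/N$. Since $v^*(e^{-\tau})\le e^{\tau/\mu}\|v\|_{L^\mu}$, we obtain
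\[ b\,u^*(e^{-\tau})\le\int_{-\infty}^{\tau/N}a(t)\,dt+C\int_{\tau/N}^\infty e^{(\tau-Nt)/\mu}a(t)\,dt . \]

After a dilation, $\Omega$ has diameter at most $1$, and in particular $|\Omega|\le1$. For $|h|\ge1$ the translates making up $D_hu$ have disjoint supports, so $\|D_hu\|_{L^p}$ does not depend on $h$. Therefore $a(t)=a(0)e^{(s-k)t}$ for $t\le0$, and $\int_{-\infty}^0a=C\int_{-1/N}^0a$.

Put $\phi(\rho)=\omega_N^{1/q}a(\rho/N)$. Then $\|\phi\|_{L^q}\le1$ by \eqref{sup}, and for $\tau>0$
\[ N\omega_N^{1/q}\,b\,u^*(e^{-\tau})\le C\int_{-1}^0\phi+\int_0^\tau\phi+C\int_\tau^\infty e^{(\tau-\rho)/\mu}\phi(\rho)\,d\rho . \]
Since $(N\omega_N^{1/q}b)^{q'}=\alpha^*_B$, Lemma \ref{adams} concludes the proof.
\end{proof}

\begin{rem}
By Fatou's lemma, both propositions extend to the completion of $C_c^\infty(\Omega)$ with respect to the corresponding seminorm.
\end{rem}

\section{Energy of the logarithm}\label{energy}

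Here we evaluate the constants in the most common cases. First we note that
\begin{equation}\label{bc}
b=c\qquad\text{when }q=p .
\end{equation}
Indeed, the measure $|D_h\ell(x)|^p|h|^{-N-(s-k)p}\,dx\,dh$ is invariant under $(x,h)\mapsto(2x,2h)$. It therefore gives equal mass to the two fundamental domains $\{1\le|h|<2\}$ and $\{1\le|x|<2\}$. These masses are $N\omega_Nb^p\log2$ and $N\omega_Nc^p\log2$. As $b$ does not depend on $q$, it is enough to compute $c$.

\subsection{Computation for $0<s<1$}

Let $k=0$ and $m=1$, so that
\[ c^q=\int_{\R^N}\big|\log|y|\big|^q\,|\e-y|^{-N-sq}\,dy . \]
We follow \cite[Section 5]{PR}. For $\lambda<1$, the mean of $|\e-\lambda\xi|^{-N-sq}$ over $\xi\in\Sigma$ equals $\sum_jA_j\lambda^{2j}$, where, in Pochhammer's notation,
\[ A_j=\frac{\big(\frac{N+sq}2\big)_j\,\big(1+\frac{sq}2\big)_j}{\big(\frac N2\big)_j\,j!}. \]
This is \cite[3.665.2]{GR} for $N\ge2$, and the binomial series for $N=1$. We map the region $|y|>1$ into the unit ball by inversion and integrate term by term. The result is
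\[ c^q=N\omega_N\,\Gamma(q+1)\sum_{j=0}^\infty A_j\left(\frac1{(N+2j)^{q+1}}+\frac1{(sq+2j)^{q+1}}\right). \]
For $q=p$ we have $A_j=\frac{(N+j-1)!}{N!\,j!}(N+2j)$, and $N\omega_Nc^p$ is the constant $\gamma_{s,N}$ of \cite{PR}. By \eqref{bc}, that same series determines the optimal exponent in $B^s_{p,q}$ for every $q$.

\subsection{Computation for $1<s<2$}

Let $k=m=1$ and $q<N$. Since $|\nabla\ell(x)-\nabla\ell(y)|=\frac{|x-y|}{|x||y|}$, the composition formula for Riesz kernels \cite[Chapter V, \S1]{St} gives
\[ c^q=\int_{\R^N}\frac{dy}{|y|^q\,|\e-y|^{N-(2-s)q}}
=\pi^{N/2}\,\frac{\Gamma\big(\frac{N-q}2\big)\,\Gamma\big(\frac{(2-s)q}2\big)\,\Gamma\big(\frac{(s-1)q}2\big)}{\Gamma\big(\frac q2\big)\,\Gamma\big(\frac{N-(2-s)q}2\big)\,\Gamma\big(\frac{N-(s-1)q}2\big)} . \]
Taking $q=p$ leads to \eqref{example}.

\begin{rem}
For $N=3$ and $p=2$, formula \eqref{example} gives $12\pi^4$. In this case $[u]_F^2=2\pi^2\|(-\Delta)^{3/4}u\|_{L^2}^2$, so the value agrees with the exponent $6\pi^2$ of \cite{Ma}.
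\end{rem}

\subsection{Computation on the Heisenberg group}

Let $\G=\mathbb C^n\times\R$, with $Q=2n+2$, dilations $\lambda(z,t)=(\lambda z,\lambda^2t)$, and
\[ (z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\bar z'),\qquad|(z,t)|=(|z|^4+t^2)^{1/4}. \]
The symmetries of the gauge do not act transitively on $\Sigma$, so the proof of \eqref{radial} does not apply.

\begin{prop}\label{propheis}
If $0<s<1$, the infimum \eqref{gamma} is attained by $\ell=-\log|\cdot|$. That is, \eqref{heis} holds.
\end{prop}

\begin{proof}
Every logarithm has the form $L=\ell+\psi$, with $\psi$ homogeneous of degree $0$. For $\xi=(z,t)$ and $\xi'=(z',t')$ in $\Sigma$, put $\zeta=|z|^2+it$ and $\zeta'=|z'|^2+it'$, so that $|\zeta|=|\zeta'|=1$. The group law gives
\[ |\xi^{-1}(e^\tau\xi')|^2=e^\tau\,\big|e^{-\tau}\bar\zeta+e^\tau\zeta'-2z\cdot\bar z'\big| . \]
Writing $y=e^\tau\xi'$ in \eqref{defG}, we find
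\[ \int_\Sigma(\D L)^p\,d\sigma=\int_\Sigma\int_\Sigma\int_\R\frac{|\tau+\psi(\xi)-\psi(\xi')|^p}{|e^{-\tau}\bar\zeta+e^\tau\zeta'-2z\cdot\bar z'|^Q}\,d\tau\,d\sigma(\xi')\,d\sigma(\xi). \]
This is a convex functional of $\psi$, and it is invariant under the rotations $z\mapsto e^{i\vartheta}z$. By averaging, we may assume that $\psi$ is invariant too.

We may then replace the kernel by its mean over the rotations of $z'$ alone. This mean depends only on $|z\cdot\bar z'|$ and on
\[ |e^{-\tau}\bar\zeta+e^\tau\zeta'|^2=2\cosh2\tau+2\operatorname{Re}(\zeta\zeta'), \]
so it is even in $\tau$. Since $|\tau+d|^p+|{-\tau}+d|^p\ge2|\tau|^p$ for every $d\in\R$, the functional is smallest at $\psi=0$.
\end{proof}

\section{Upper bound for the optimal exponent}\label{upper}

By translation we may assume that $0\in\Omega$. Let $L$ be a logarithm. After subtracting a constant, the set $\{L\ge0\}$ is relatively compact in $\Omega$. With $\theta=\chi(L)$ as in \eqref{theta}, we define the smooth truncations
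\[ v^T=\int_0^T\theta_\tau\,d\tau=\int_0^T\chi(L-\tau)\,d\tau\qquad(T>0). \]
They belong to $C_c^\infty(\Omega)$. They equal $T$ on $\{L\ge T+1\}$, a set of measure $C_0e^{-QT}$ with $C_0>0$. In this section, constants may depend on $L$ but not on $T$.

\begin{prop}\label{moser}
As $T\to\infty$,
\[ \|\D v^T\|_{L^p}^p=T\int_\Sigma(\D L)^p\,d\sigma+O(1). \]
If $\G=\R^N$ and $L=\ell+\text{const}$, then also
\[ [v^T]_B^q=N\omega_Nb^q\,T+O(1),\qquad\int_{\R^N}|y|^{s-N}\D v^T(y)\,dy=N\omega_Nc\,T+O(1). \]
\end{prop}

\begin{proof}
Fix $\xi\in\Sigma$, and let $\mathcal N(v)$ stand for either $\D v(\xi)$ or $\|D_\xi v\|_{L^p}$. We have
\[ (v^T)_{-t}=\int_{-t}^{T-t}\theta_\tau\,d\tau . \]
If $0\le t\le T$, then \eqref{frullani} and \eqref{theta} bound $\mathcal N\big((v^T)_{-t}-L\big)$ by the integral of $\mathcal N(\theta_\tau)$ over the complement of $[-t,T-t]$. For the other values of $t$, we bound $\mathcal N\big((v^T)_{-t}\big)$ by the integral over $[-t,T-t]$ itself. In both cases \eqref{decay} gives
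\[ \Big|\mathcal N\big((v^T)_{-t}\big)-\mathcal N(L)\,\mathbf 1_{[0,T]}(t)\Big|\le C\big(e^{-\varepsilon|t|}+e^{-\varepsilon|T-t|}\big), \]
uniformly in $\xi$. Both terms on the left are bounded, so the same estimate holds for their $p$-th or $q$-th powers. We integrate in $t$ and $\xi$, and use \eqref{polarF} and \eqref{polarB}. For the last formula we use
\[ \int_{\R^N}|y|^{s-N}\D v(y)\,dy=\int_\R\int_\Sigma\D v_{-t}(\xi)\,d\sigma(\xi)\,dt . \qedhere \]
\end{proof}

Since $v^T(0)=T$, the last formula shows that the constant in \eqref{point} is sharp.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The inequalities were proved in Propositions \ref{validF} and \ref{validB}. The statements about $\gamma$ are Lemma \ref{positive} and Proposition \ref{propheis}. For $q=1$, Proposition \ref{moser} gives $[v^T]_B/v^T(0)\to N\omega_Nb$, so the constant in Theorem \ref{main1}(iii) is sharp.

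It remains to exclude larger exponents. Let $(\nu,\gamma_0)=(p,\gamma)$ for the seminorm $\|\D u\|_{L^p}$, and $(\nu,\gamma_0)=(q,N\omega_Nb^q)$ for $[\cdot]_B$. Suppose that $\alpha>Q\gamma_0^{1/(\nu-1)}$, and choose $\gamma_1>\gamma_0$ with $\alpha>Q\gamma_1^{1/(\nu-1)}$. By Proposition \ref{moser}, a suitable logarithm gives $[v^T]^\nu\le\gamma_1T$ for all large $T$. The function $u=(\gamma_1T)^{-1/\nu}v^T$ is then admissible in \eqref{MT}, and
\[ \int_\Omega\exp\big(\alpha|u|^{\nu'}\big)\ge C_0\exp\Big(\big(\alpha\gamma_1^{-\frac1{\nu-1}}-Q\big)T\Big)\to+\infty\qquad\text{as }T\to\infty . \qedhere \]
\end{proof}

\section{Conclusions and final remarks}\label{final}

The proofs of Propositions \ref{kernel}, \ref{validF} and \ref{moser} use little about the form of $\D$. They apply without change to $\D u=|Pu|$, where $P$ is any vector of left invariant differential operators, homogeneous of degree $s\in(0,Q)$. The optimal exponent is again $Q\gamma^{1/(p-1)}$, with the understanding that no $\alpha>0$ is admissible when $\gamma=0$.

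In Theorem \ref{main1}(i) and (ii), and in the setting of Proposition \ref{propheis}, the growth cannot be improved even by a slowly increasing factor. There Proposition \ref{moser} gives $\alpha^*(T/[v^T])^{\nu'}=QT+O(1)$. Consequently the supremum in \eqref{MT} with $\alpha=\alpha^*$ becomes infinite if the integrand is multiplied by $f(|u|)$, where $f\ge0$ and $f(t)\to\infty$ as $t\to\infty$.

Several questions are not answered here. On a general Carnot group the exponent is given by the convex problem \eqref{gamma}, and we have no closed formula for it. We have not treated Besov seminorms with $q\ne p$ on noncommutative groups, since the proof of Proposition \ref{validB} needs the decay of the kernel $G_\xi$. Finally, we do not know whether the suprema in Theorems \ref{main1} and \ref{main2} are always attained in the completed spaces.

\end{document}
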